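# Almost Everywhere Learning of Causal Structure from Discrete, Continuous, and Mixed Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Zhang have shown that the causal structure of a Bayesian network on categorical variables can be learned, up to Markov equivalence, *almost everywhere*: outside a set of networks that is nowhere dense in total variation. For continuous densities this has been known only under regularity assumptions, and the usual route to it is blocked, since conditional independence admits no consistent test. We show that no regularity assumption is needed. A single method based on histograms recovers the equivalence class on an open dense set of densities, for every graph. We then determine what else can be achieved. With three or more continuous variables, almost everywhere convergence is incompatible with each of Lin and Zhang's two other standards of success, and any method that is consistent for all smooth faithful networks fails on a comeager set of networks over some graph. When discrete and continuous variables are mixed, almost everywhere learning is impossible.

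## 1 Introduction

No method can recover every causal structure from observational data, because different structures can generate the same distribution. The traditional response is to assume *faithfulness* [13] and to argue that the networks so excluded are exceptional [11]. Lin and Zhang [9] have proposed a different response: make no such assumption, and ask for the strongest form of convergence that remains attainable. For categorical variables they show that a method can converge to the truth outside a nowhere dense set, on a maximal domain, and locally uniformly. Moreover, every method that does all three converges at every faithful network.

Whether causal structure can be learned almost everywhere from arbitrary continuous densities has, to the best of our knowledge, remained open. Two lines of research bear on the question. On the one hand, Boeken, Forré and Mooij [1] prove that faithful distributions are open and dense in total variation, whatever the ranges of the variables. They also obtain consistent causal discovery on an open dense set for regular exponential families and for uniformly bounded, equicontinuous conditional densities. Their argument passes through a consistent test of conditional independence, and they point out that it does not survive the removal of these assumptions.

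On the other hand, the evidence against such tests has been accumulating. Shah and Peters [12] show that a test with uniformly valid level has trivial power. Boeken et al. [2] rule out consistent tests with finite precision. Sutherland [14] rules out pointwise consistent tests for densities, and shows that failure is generic within a particular family of bounded densities in its weak topology.

We show that the question nevertheless has a positive answer. Our method looks for *holes*: small regions of a prescribed shape from which the density has been removed. Holes can be cut along the edges of a graph at arbitrarily small cost in total variation. A conditionally independent density can imitate a hole only by oscillating substantially at fine scales, and a fixed integrable function cannot do this at arbitrarily fine scales. Holes therefore identify the graph of a typical density.

This success has a price, which we show to be unavoidable. Every method that converges almost everywhere must fail at some smooth faithful network, so the moral of Lin and Zhang's theorem is reversed for continuous data. We determine exactly which combinations of their three standards can be met for discrete, continuous, and mixed variables (Theorem 4).

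The paper is organized as follows. Section 2 presents the framework and states the classification. In Section 3 we construct the method and prove that it converges almost everywhere. Section 4 establishes the impossibility results, including one for hidden variables. Section 5 discusses their interpretation.

## 2 Graphs, Densities, and Convergence

Fix a set $V$ of $d\ge 3$ variables $X_v$, each ranging over a Borel subset of $\mathbb R$ with at least two points. A **graph** is a directed acyclic graph on $V$. We write $\mathrm{pa}(v)$ for the parents of $v$, and $\mathrm{fa}(v)=\{v\}\cup\mathrm{pa}(v)$.

A distribution is **Markov** to $G$ if it is a product of kernels $P(dx_v\mid x_{\mathrm{pa}(v)})$. Equivalently, it satisfies the conditional independence statements given by d-separation in $G$ [7]. It is **faithful** to $G$ if it satisfies no others. Two graphs are **Markov equivalent** if they have the same d-separations. This happens exactly when they have the same adjacencies and the same *v-structures*, that is, configurations $a\to c\leftarrow b$ with $a,b$ nonadjacent [15]. We write $[G]$ for the equivalence class of $G$.

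### 2.1 Lin and Zhang's framework

Given a class of admissible distributions, let $M(G)$ consist of those that are Markov to $G$. A **state** is a pair $(G,P)$ with $P\in M(G)$. The space of states is the disjoint union of the sets $M(G)$, each with the total variation topology.

A **method** $h$ is a sequence of measurable maps $h_n$ from $n$ observations to equivalence classes. It **converges** at $(G,P)$ if $P^n(h_n=[G])\to1$. Table 1 lists three standards that a method might meet.

| | Standard | Requirement |
|---|---|---|
| (AE) | Almost everywhere | $h$ converges outside a nowhere dense set of states |
| (MD) | Maximal domain | no method converges on a strictly larger set of states |
| (LU) | Adherent local uniformity | if $h$ converges at a state, it converges uniformly on a neighborhood of that state |

*Table 1: Three standards of convergence*

**Theorem 1** ([9]). *If all ranges are finite and all distributions are admissible, then some method satisfies (AE), (MD) and (LU), and every such method converges at every faithful state.*

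The method that always outputs the class of complete graphs satisfies (MD) and (LU), so the substantive question concerns (AE). Theorem 1 extends without much difficulty as long as distributions are allowed to have atoms. The following proof combines the strategy of [9] with the interpolation of kernels used in [1].

**Proposition 2.** *If all distributions are admissible, then some method satisfies (AE) and (LU). If all ranges are countable, it also satisfies (MD).*

*Proof.* For a statement $\sigma$ of the form $X_a\perp X_b\mid X_S$, put
$$T_\sigma(P)=\sup_x\,\bigl|P(x_a,x_b,x_S)P(x_S)-P(x_a,x_S)P(x_b,x_S)\bigr|,$$
where the terms are probabilities of single points. The function $T_\sigma$ is continuous, and it vanishes when $\sigma$ holds.

Let $\hat P$ be the empirical distribution. For each $B\subseteq V$ we have $\mathbb E\sup_x|\hat P(x_B)-P(x_B)|^2\le 2/n$: sum the variances over the atoms, and note that almost surely no other value is observed twice. Hence $|T_\sigma(\hat P)-T_\sigma(P)|\le n^{-1/4}$ with probability tending to $1$, uniformly in $P$.

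List the classes in nonincreasing order of their number of d-separations of the form $\sigma$. Output the first class all of whose d-separations $\sigma$ satisfy $T_\sigma(\hat P)\le n^{-1/4}$. The output tends in probability to the first class $c(P)$ all of whose d-separations satisfy $T_\sigma(P)=0$. If $P\in M(G)$ and $c(P)=[G]$, then each earlier class has a d-separation $\sigma$ with $T_\sigma$ bounded away from $0$ near $P$. This gives (LU).

Next, $c(P)=[G]$ whenever $P\in M(G)$ and $T_\sigma(P)>0$ for every $\sigma$ that is not a d-separation of $G$. For (AE) it thus suffices that each of these finitely many open conditions is dense. By a theorem of Meek (see [1, §3.1]), such a $\sigma$ fails in some network over $G$ supported on two values of each variable. Mix each kernel of $P$ with the corresponding kernel of this network, giving the latter weight $s$. At a suitable point $x$, the expression inside $T_\sigma$ is a polynomial in $s$ that is nonzero at $s=1$. It is therefore nonzero for all small $s>0$, as required.

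Finally, for countable ranges $T_\sigma(P)=0$ is equivalent to $\sigma$, so $P$ is Markov to the graphs in $c(P)$. No method converges to two classes under the same $P$, so (MD) holds. ∎

### 2.2 Densities

For real-valued variables, Proposition 2 works only because a typical distribution has atoms. It says nothing about distributions with densities, which are our subject from now on.

We give each range a reference probability measure. A **discrete** variable has a countable range and a reference measure of full support. A **continuous** variable has range $[0,1]$ with Lebesgue measure. Variables with densities on $\mathbb R$ are covered as well, since a fixed diffeomorphism $\mathbb R\to(0,1)$ preserves total variation and conditional independence.

The admissible distributions are now those with a density $f$ with respect to the product of the reference measures. We write $P_f$ for the distribution, $f_B$ for its marginal density on $B\subseteq V$, and $\|\cdot\|$ for the $L^1$ norm, which induces the total variation topology. Note that $f\mapsto P_f^n(E)$ is $n$-Lipschitz for every event $E$.

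If $f=\prod_v\kappa_v$ and $g=\prod_v\lambda_v$ are products of kernel densities over $G$, then replacing the kernels one at a time, from last to first in a topological order, gives
$$\|f-g\|\le\sum_v\int f_{\mathrm{pa}(v)}\,|\kappa_v-\lambda_v|.\tag{1}$$

**Lemma 3.** *Let $f\in M(G)$. For each $v$, let $\varphi_v\ge0$ be an integrable function of $x_{\mathrm{fa}(v)}$, and let $\lambda_v=\varphi_v/\int\varphi_v\,dx_v$, with $\lambda_v=1$ where the denominator vanishes. Then $g=\prod_v\lambda_v$ lies in $M(G)$, and*
$$\|f-g\|\le2\sum_v\|f_{\mathrm{fa}(v)}-\varphi_v\|.$$
*In particular, $M(G)$ is closed in $L^1$.*

*Proof.* Put $\psi_v=\int\varphi_v\,dx_v$, so that $\varphi_v=\psi_v\lambda_v$. The term for $v$ in (1) is
$$\|f_{\mathrm{fa}(v)}-f_{\mathrm{pa}(v)}\lambda_v\|\le\|f_{\mathrm{fa}(v)}-\varphi_v\|+\|\psi_v-f_{\mathrm{pa}(v)}\|\le2\|f_{\mathrm{fa}(v)}-\varphi_v\|.$$
If $f^j\in M(G)$ and $f^j\to p$, apply the bound to $f^j$ with $\varphi_v=p_{\mathrm{fa}(v)}$. It gives $f^j\to g$, so $p=g\in M(G)$. ∎

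Closedness is also a special case of [8]. We can now state the classification.

**Theorem 4.** *Let $d\ge3$, and let all distributions with densities be admissible.*

1. *If all variables are discrete, some method satisfies (AE), (MD) and (LU).*
2. *If all variables are continuous, some method satisfies (AE), but no method satisfies (AE) together with (MD) or with (LU).*
3. *If both kinds of variable occur, no method satisfies (AE).*

Part 1 is Proposition 2. Part 2 follows from Theorems 8, 12 and 13, and part 3 from Theorem 14.

## 3 Learning Without Smoothness

Throughout this section all variables are continuous. We begin with a description of equivalence classes that suits our purposes. Let $\mathcal S(G)$ be the collection of sets $A\subseteq V$ of size two or three such that $A\subseteq\mathrm{fa}(v)$ for some $v\in A$. This is the part of the *characteristic imset* of $G$ [5] that we need.

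**Lemma 5.** *We have $\mathcal S(G)=\mathcal S(G')$ if and only if $[G]=[G']$. Moreover, if $A$ has size two or three and $A\notin\mathcal S(G)$, then there are distinct $a,b\in A$ and a set $S$ with*
$$A\setminus\{a,b\}\subseteq S\subseteq V\setminus\{a,b\}\tag{2}$$
*such that $X_a\perp X_b\mid X_S$ under every $f\in M(G)$.*

*Proof.* The pairs in $\mathcal S(G)$ are the adjacent pairs. The triples are the triangles and the v-structures. This proves the first claim.

For the second, let $a$ be the last element of $A$ in a topological order. Some $b\in A\setminus\{a\}$ is not a parent of $a$. Let $S$ consist of all predecessors of $a$ other than $b$. The conditional law of $X_a$ given its predecessors depends only on $X_{\mathrm{pa}(a)}$, and $\mathrm{pa}(a)\subseteq S$. ∎

We therefore need evidence, for each $A\in\mathcal S(G)$, that no independence of this form holds. To see what it might look like, divide the unit square into a $K\times K$ grid and delete the diagonal cells from the uniform density. For large $K$ this is a tiny change. But a product distribution that avoids the diagonal cells must have one marginal supported on at most half of the intervals. So any representation of the new density as a mixture of products uses components that are far from uniform. The fact that a large rectangle cannot avoid a diagonal is familiar from communication complexity [6]. We need a version that applies at every scale.

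Let $\Pi_mf$ be obtained by averaging $f$ over the dyadic cubes of side $2^{-m}$. The operator $\Pi_m$ is an $L^1$ contraction, and $\Pi_mf\to f$. Given $m\ge0$ and $l\ge1$, put $K=2^l$. Let $\xi_v\in\mathbb Z/K\mathbb Z$ be the number formed by the binary digits of $x_v$ in positions $m+1,\dots,m+l$. Define the **hole**
$$H_A^{m,l}=\Bigl\{x:\sum_{v\in A}\xi_v=0\Bigr\},$$
which has Lebesgue measure $1/K$, and put
$$D_A^{m,l}(f)=1-K\,P_f\bigl(H_A^{m,l}\bigr)-2\|f-\Pi_mf\|,\qquad D_A(f)=\sup_{m,l}D_A^{m,l}(f).$$
Thus $D_A(f)$ is large when $f$ gives little mass to some hole, although it varies little within the cubes of the corresponding scale. Conditional independence excludes this.

**Proposition 6.** *Suppose that $a,b\in A$ are distinct, $S$ satisfies (2), and $X_a\perp X_b\mid X_S$ under $f$. Then $D_A(f)\le0$.*

*Proof.* Fix $m,l$, and put $g=\Pi_mf$ and $\delta=\|f-g\|$. Let $\alpha_s$ and $\beta_s$ be the conditional laws under $f$ of $\xi_a$ and $\xi_b$ given $X_S=s$.

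Under $g$, the variable $\xi_a$ is uniform and independent of $X_S$. Marginalization does not increase distances, so
$$\int\sum_i\bigl|f_S(s)\alpha_s(i)-g_S(s)/K\bigr|\,ds\le\delta\qquad\text{and}\qquad\|f_S-g_S\|\le\delta.$$
It follows that $\mathbb E_f\sum_i|\alpha_{X_S}(i)-1/K|\le2\delta$. Since $\alpha_s$ is a probability vector, this gives
$$\mathbb E_f\sum_i\bigl(1/K-\alpha_{X_S}(i)\bigr)_+\le\delta.\tag{3}$$
The same holds for $\beta$.

By (2), the value $s$ determines $c=-\sum_{v\in A\setminus\{a,b\}}\xi_v$. By conditional independence,
$$P_f\bigl(H_A^{m,l}\mid X_S=s\bigr)=\sum_i\alpha_s(i)\beta_s(c-i).$$
For all $x,y\ge0$ we have $xy\ge1-(1-x)_+-(1-y)_+$. Apply this with $x=K\alpha_s(i)$ and $y=K\beta_s(c-i)$, sum over $i$, and divide by $K$:
$$K\,P_f\bigl(H_A^{m,l}\mid X_S=s\bigr)\ge1-\sum_i\bigl(1/K-\alpha_s(i)\bigr)_+-\sum_i\bigl(1/K-\beta_s(i)\bigr)_+.$$
Taking expectations and using (3), we obtain $K\,P_f(H_A^{m,l})\ge1-2\delta$. ∎

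So holes are found only where the graph permits them. Conversely, a typical density has all the holes that its graph permits. Define
$$O(G)=\{f\in M(G):D_A(f)>\tfrac12\text{ for every }A\in\mathcal S(G)\}.$$

**Proposition 7.** *The set $O(G)$ is open and dense in $M(G)$.*

*Proof.* Each $D_A^{m,l}$ is continuous, so $O(G)$ is open.

Let $f\in M(G)$. Apply Lemma 3 with $\varphi_v=\Pi_mf_{\mathrm{fa}(v)}$ and $m$ large. We obtain $g=\prod_v\lambda_v\in M(G)$, as close to $f$ as we please, whose kernels are constant on the dyadic cubes of side $2^{-m}$. In particular $\Pi_mg=g$.

Choose $l$ with $K>d^2$. For each $v$, let
$$F_v=\Bigl\{-\sum_{u\in B}\xi_u:B\subseteq\mathrm{pa}(v),\ |B|\in\{1,2\}\Bigr\},\qquad\omega_v=\frac{K}{K-|F_v|}\,\mathbf 1[\xi_v\notin F_v].$$
The set $F_v$ depends only on $x_{\mathrm{pa}(v)}$ and has at most $d^2$ elements.

Fix $x_{\mathrm{pa}(v)}$. On each dyadic interval of length $2^{-m}$ for $x_v$, the function $\lambda_v$ is constant, $\omega_v$ has average $1$, and $|\omega_v-1|$ has average $2|F_v|/K$. Hence $\lambda_v\omega_v$ is a kernel density, and $g'=\prod_v\lambda_v\omega_v$ lies in $M(G)$. By (1),
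$$\|g'-g\|\le2d^3/K,\qquad\text{and so}\qquad\|g'-\Pi_mg'\|\le4d^3/K.$$

If $A\in\mathcal S(G)$, choose $v\in A$ with $A\subseteq\mathrm{fa}(v)$. Then $\omega_v$, and therefore $g'$, vanishes on $H_A^{m,l}$. Consequently $D_A^{m,l}(g')\ge1-8d^3/K$. For large $K$, the density $g'$ lies in $O(G)$ and is arbitrarily close to $g$. ∎

### 3.1 The learning method

It remains to estimate $D_A$. Histograms converge in $L^1$ to every density, though possibly very slowly [3]. This suffices because the resulting bias is bounded in the same way for all holes at once.

Given $n$ observations, put $r=\lfloor(\log_2n)/(2d+4)\rfloor$, and let $\hat f_n$ be the histogram on the dyadic cubes of side $2^{-r}$. Let
$$\hat{\mathcal S}_n=\bigl\{A\subseteq V:|A|\in\{2,3\},\ D_A^{m,l}(\hat f_n)>\tfrac12\text{ for some }m,l\text{ with }m+l\le r\bigr\}.$$
The method $h^*$ outputs $[G]$ if $\hat{\mathcal S}_n=\mathcal S(G)$, and outputs the class of the empty graph if there is no such $G$. This is well defined by Lemma 5.

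**Theorem 8.** *The method $h^*$ satisfies (AE). More precisely, for every $G$ and every $f^\circ\in O(G)$, there are a neighborhood $U$ of $f^\circ$ in $M(G)$ and an $n_0$ such that*
$$P_f^n\bigl(h_n^*\ne[G]\bigr)\le\exp\bigl(-n^{1/4}/2\bigr)\qquad\text{for all }f\in U\text{ and }n\ge n_0.$$
*Furthermore, at every state $(G,f)$, almost surely $\hat{\mathcal S}_n\subseteq\mathcal S(G)$ for all large $n$.*

*Proof.* Let $e_n=\|\hat f_n-\Pi_rf\|$. There are $2^{dr}$ cells, so Cauchy–Schwarz gives $\mathbb Ee_n\le(2^{dr}/n)^{1/2}$. Since $2^{(d+2)r}\le\sqrt n$, we have $2^r\,\mathbb Ee_n\le n^{-1/4}$.

Changing one observation changes $e_n$ by at most $2/n$. McDiarmid's inequality [10] therefore gives $P_f^n(e_n>\mathbb Ee_n+t)\le\exp(-nt^2/2)$. Take $t=2^{-r}n^{-1/4}$ and use $2^{2r}\le n^{1/4}$. We conclude that, for every $f$,
$$2^re_n\le2n^{-1/4}\tag{4}$$
except with probability at most $\exp(-n^{1/4}/2)$.

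Assume (4), let $m+l\le r$, and write $b_r(f)=\|f-\Pi_rf\|$. The hole $H_A^{m,l}$ is a union of cells, so
$$2^l\,\bigl|P_{\hat f_n}(H_A^{m,l})-P_f(H_A^{m,l})\bigr|\le2^re_n.$$
Since $\Pi_m\Pi_r=\Pi_r\Pi_m=\Pi_m$, the number $\|\hat f_n-\Pi_m\hat f_n\|$ is within $2e_n$ of $\|\Pi_rf-\Pi_mf\|$. The latter lies between $\|f-\Pi_mf\|-b_r(f)$ and $\|f-\Pi_mf\|$. Combining these estimates,
$$-10n^{-1/4}\le D_A^{m,l}(\hat f_n)-D_A^{m,l}(f)\le10n^{-1/4}+2b_r(f).\tag{5}$$

If $f\in M(G)$ and $A\notin\mathcal S(G)$, then $D_A(f)\le0$ by Lemma 5 and Proposition 6. By (5), we have $\hat{\mathcal S}_n\subseteq\mathcal S(G)$ whenever (4) holds, $b_r(f)\le1/8$, and $10n^{-1/4}\le1/4$. Since $b_r(f)\to0$, the last assertion follows from the Borel–Cantelli lemma.

Now let $f^\circ\in O(G)$. Choose pairs $(m_A,l_A)$ for $A\in\mathcal S(G)$, a number $\gamma>0$, and a ball $U$ about $f^\circ$ of radius at most $1/20$ on which every $D_A^{m_A,l_A}$ exceeds $\frac12+\gamma$. For $f\in U$ we have $b_r(f)\le1/10+b_r(f^\circ)$.

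Choose $n_0$ so that, for $n\ge n_0$,
$$b_r(f^\circ)\le1/40,\qquad10n^{-1/4}\le\min(\gamma,1/4),\qquad m_A+l_A\le r\ \text{ for all }A\in\mathcal S(G).$$
Then (4) and (5) imply $\hat{\mathcal S}_n=\mathcal S(G)$ for every $f\in U$. This proves the error bound, and (AE) follows from Proposition 7. ∎

Applied to a single pair $A=\{a,b\}$, the same argument gives a test of $X_a\perp X_b\mid X_S$. It is consistent at every density satisfying this hypothesis, and on an open dense set of densities violating it.

## 4 Stronger Demands on Learning

We now ask whether more can be achieved. All of our negative answers concern the same two graphs. Single out three variables $X,Y,Z$, with $Z$ continuous. Let $G_0$ be the **fork** $X\leftarrow Z\to Y$, and let $G_1$ have the additional edge $X\to Y$. In both graphs any remaining variables are isolated.

Call a function **split** if it has the form $a(z,x)b(z,y)$ with $a,b\ge0$. The members of $M(G_1)$ are the densities $Q\otimes\pi$, where $Q$ is a density in $(z,x,y)$ and $\pi$ is a product of univariate densities in the remaining variables. Such a density belongs to $M(G_0)$ exactly when $Q$ is split.

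We also use an auxiliary variable $t\in[0,1]$. A function of $(z,t,x,y)$ is split if it has the form $a(z,t,x)b(z,t,y)$. When convenient, we regard a function of $(z,x,y)$ as a function of $(z,t,x,y)$ that is constant in $t$.

Following an idea of Shah and Peters [12], we hide $t$ in the late digits of $z$. Let $\theta_j(z,t)$ be the number whose first $j$ binary digits are those of $z$, and whose later digits are taken alternately from the remaining digits of $z$ and from those of $t$. Up to null sets, $\theta_j$ is a measure-preserving bijection $[0,1]^2\to[0,1]$. For a density $R(z,t,x,y)$, define a density $R_j$ by
$$R_j(\theta_j(z,t),x,y)=R(z,t,x,y).$$
If $R$ is split, so is $R_j$. What matters for us is that the total variation cost of this operation can be computed.

**Lemma 9.** *Let $Q=\int R\,dt$. As $j\to\infty$:*

1. *$\int\phi\,R_j^{\otimes n}\to\int\phi\,Q^{\otimes n}$ for every $n$ and every bounded measurable $\phi$;*
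2. *$\|R_j-f\|\to\|R-f\|$ for every integrable $f(z,x,y)$.*

*Proof.* For an integrable function $\phi$ of $n$ triples $(z_i,x_i,y_i)$, let $\phi^j$ result from substituting $\theta_j(z_i,t_i)$ for each $z_i$. The map $\phi\mapsto\phi^j$ is an $L^1$ isometry. If $\phi$ depends on only finitely many digits of the $z_i$, then $\phi^j=\phi$ for large $j$. Such functions are dense, so $\phi^j\to\phi$ in $L^1$ for every $\phi$.

For (1), note that $\int\phi\,R_j^{\otimes n}=\int\phi^jR^{\otimes n}$, and that $\phi^j\to\phi$ boundedly in measure. For (2), note that $\|R_j-f\|=\|R-f^j\|$. ∎

The next lemma supplies split densities with a prescribed marginal.

**Lemma 10.** *Let $Q=\sum_{i\ge0}g_i$ be a density in $(z,x,y)$, with each $g_i$ split, and let $q$ be its $z$-marginal. There is a split density $R$ with $\int R\,dt=Q$ and $\int R\,dx\,dy=q(z)$. Moreover, if $f$ is a density with $g_0\le f$, then*
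$$\|R-f\|\le4\Bigl(1-\int g_0\Bigr).$$

*Proof.* Put $\gamma_i(z)=\int g_i\,dx\,dy$. When $q(z)>0$, divide $[0,1)$ into consecutive intervals $J_i(z)$ of lengths $\gamma_i(z)/q(z)$, and put $R=g_i\,q/\gamma_i$ for $t\in J_i(z)$. When $q(z)=0$, put $R=0$. Then $R$ is split and has the stated marginals.

For $t\in J_0(z)$, both $R$ and $f$ are at least $g_0$. By Cauchy–Schwarz,
$$\int\min(R,f)\ge\int\frac{\gamma_0^2}{q}\,dz\ge\Bigl(\int g_0\Bigr)^2.$$
The bound follows from $\|R-f\|=2-2\int\min(R,f)$. ∎

Say that $h$ **rejects the fork** at a density $p$ if $P_p^n(h_n=[G_0])\to0$. Say that $h$ **fails generically on the fork** if
$$\liminf_nP_p^n(h_n=[G_0])=0$$
for a comeager set of $p\in M(G_0)$. By Lemma 3 and the Baire category theorem, such a set is dense in $M(G_0)$. Generic failure therefore rules out (AE).

**Proposition 11.** *Suppose that, for every $f\otimes\pi$ in a dense subset of $M(G_0)$ and every $\varepsilon>0$, there are a split density $R$ and a product density $\pi'$ such that*

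- *$\|R-f\|<\varepsilon$ and $\|\pi'-\pi\|<\varepsilon$, and*
- *$h$ rejects the fork at $(\int R\,dt)\otimes\pi'$.*

*Then $h$ fails generically on the fork.*

*Proof.* The set
$$U_N=\{p\in M(G_0):P_p^n(h_n=[G_0])<1/N\text{ for some }n\ge N\}$$
is open. Given $f\otimes\pi$ and $\varepsilon$, take $R$ and $\pi'$ as in the hypothesis. Choose $n\ge N$ for which the displayed probability is less than $1/N$ at $(\int R\,dt)\otimes\pi'$.

Apply Lemma 9(1) to the indicator of $\{h_n=[G_0]\}$, with the remaining variables integrated out against $\pi'$. It shows that $R_j\otimes\pi'\in U_N$ for large $j$. By Lemma 9(2), this density is eventually within $2\varepsilon$ of $f\otimes\pi$. So each $U_N$ is dense, and $\bigcap_NU_N$ is the required comeager set. ∎

### 4.1 Maximal domains and local uniformity

Our first application covers, for instance, the PC algorithm [13] equipped with any test that is consistent for smooth positive densities. It also shows that the generic failure found by Sutherland [14] in a special family occurs in the full density model, with the total variation topology.

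**Theorem 12.** *Let all variables be continuous. If $h$ converges at every faithful state with a smooth, strictly positive density, or if $h$ satisfies (MD), then $h$ fails generically on the fork.*

*Proof.* We first check that $h$ rejects the fork at every smooth positive $p$ faithful to $G_1$. Under the first hypothesis this is immediate.

Under (MD), $h$ converges at some state $(G,p)$. Otherwise, modify $h$ to output the class of complete graphs whenever the empirical distribution function is uniformly within $n^{-1/4}$ of the distribution function of $p$. This event has probability tending to $1$ under $p$ and to $0$ under every other density, so the modification strictly enlarges the domain of convergence. Since $p\notin M(G_0)$, we have $[G]\ne[G_0]$, and $h$ rejects the fork at $p$.

By Lemma 3, applied with smooth positive $\varphi_v$, the smooth positive densities $f\otimes\pi$ are dense in $M(G_0)$. For such a density, put
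$$Q_s=(1-s)f+\tfrac23s(x+y+z).$$
There are six independence statements relating two of $X,Y,Z$, either unconditionally or given the third. All fail for $Q_1$, because $x+y+c$ is never a product of a function of $x$ and a function of $y$.

Each statement amounts to a pointwise identity between products of marginals. At a point where the identity fails for $Q_1$, the difference of its two sides is a nonzero polynomial in $s$. Hence all six statements fail for all small $s>0$, and $Q_s\otimes\pi$ is then smooth, positive, and faithful to $G_1$.

Finally, $Q_s$ is a sum of four split functions, the first being $g_0=(1-s)f$. Lemma 10 gives a split $R$ with marginal $Q_s$ and $\|R-f\|\le4s$. Now apply Proposition 11. ∎

Theorem 8 provides locally uniform convergence on an open dense set. The standard (LU) asks for more, namely local uniformity wherever the method happens to converge. We show that this forces convergence to $[G_1]$ to spread all the way into $M(G_0)$. The idea is to remove conditional dependence in small steps, each of which is almost invisible at every sample size.

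We use Ekeland's variational principle [4]. It states that if $\Psi\ge0$ is a lower semicontinuous real function on a nonempty complete metric space $(W,\Delta)$, and $\varepsilon>0$, then some $Q\in W$ satisfies $\Psi(Q')\ge\Psi(Q)-\varepsilon\Delta(Q,Q')$ for all $Q'\in W$.

**Theorem 13.** *Let all variables be continuous. If $h$ satisfies (LU) and converges at some state with graph $G_1$, then it fails to converge on a nonempty open subset of $M(G_0)$. Hence no method satisfies both (AE) and (LU).*

*Proof.* Fix $\pi$ such that $h$ converges at some $(G_1,Q\otimes\pi)$. Put
$$a_n(Q)=P^n_{Q\otimes\pi}(h_n=[G_1]),\qquad W=\{Q:a_n(Q)\to1\}.$$
The set $W$ is nonempty. Since each $a_n$ is $L^1$-continuous, $W$ is complete in the metric
$$\Delta(Q,Q')=\|Q-Q'\|+\sup_n|a_n(Q)-a_n(Q')|.$$

Write $q$ for the $z$-marginal of $Q$, and define
$$E_Q=\Bigl\{z:\int|qQ-Q_{ZX}Q_{ZY}|\,dx\,dy>0\Bigr\},\qquad\Psi(Q)=\int_{E_Q}q\,dz.$$
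Thus $E_Q$ is the set of $z$ at which $X$ and $Y$ are conditionally dependent, and $\Psi(Q)=0$ exactly when $Q$ is split.

The function $\Psi$ is lower semicontinuous. Indeed, if $Q_i\to Q$ in $L^1$, then every subsequence has a further subsequence along which $Q_i(z,\cdot,\cdot)\to Q(z,\cdot,\cdot)$ in $L^1$ for almost every $z$. Along it, almost every $z\in E_Q$ eventually lies in $E_{Q_i}$, and Fatou's lemma applies.

Let $Q$ be given by Ekeland's principle with $\varepsilon=1/4$. We claim that $\Psi(Q)=0$. Suppose not. By (LU), there is $\rho>0$ such that $a_n\to1$ uniformly on the $L^1$ ball of radius $\rho$ about $Q$. Fix $s\in(0,1)$ with $3s<\rho$, and fix $\gamma$ with $0<\gamma<s\Psi(Q)$. Choose $N$ so that $a_n\ge1-\gamma$ on this ball for all $n\ge N$.

Average $Q(z,\cdot,\cdot)$ over sufficiently small dyadic squares to obtain $\bar Q$ with $\|\bar Q-Q\|<\gamma/N$. This is a finite sum of split functions with $z$-marginal $q$. Let $\bar R$ be the split density that Lemma 10 associates with it, and define
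$$R(z,t,x,y)=\begin{cases}\bar R(z,t/s,x,y)&\text{if }z\in E_Q\text{ and }t\le s,\\Q(z,x,y)&\text{otherwise.}\end{cases}$$
Then $R$ is a density, and
$$\|R-Q\|\le2s\Psi(Q),\qquad\Bigl\|\int R\,dt-Q\Bigr\|<\gamma/N,\qquad\Psi(R_j)=(1-s)\Psi(Q).$$
The last equality holds because $E_{R_j}=\theta_j(E_Q\times(s,1])$ up to a null set.

By Lemma 9, for large $j$ we have $\|R_j-Q\|\le2s\Psi(Q)+\gamma<\rho$, and $|a_n(R_j)-a_n(Q)|\le\gamma$ for all $n<N$. The latter inequality also holds for $n\ge N$, since both densities lie in the ball. So $R_j\in W$ and $\Delta(Q,R_j)\le2s\Psi(Q)+2\gamma$. The choice of $Q$ now gives
$$s\Psi(Q)\le\tfrac14\bigl(2s\Psi(Q)+2\gamma\bigr),$$
contradicting $\gamma<s\Psi(Q)$.

Thus $Q\otimes\pi\in M(G_0)$, while $h$ converges at $(G_1,Q\otimes\pi)$. By (LU), the output of $h$ tends to $[G_1]$ throughout a neighborhood of $Q\otimes\pi$ in $M(G_1)$. Since $M(G_0)\subseteq M(G_1)$, this neighborhood meets $M(G_0)$ in a nonempty open set on which $h$ does not converge to $[G_0]$. ∎

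### 4.2 Mixed and hidden variables

The holes of Section 3 use fine digits at both ends of an edge. If one end is discrete, every small perturbation of a fork can be imitated at small cost.

**Theorem 14.** *Let $Z$ be continuous and $X$ discrete. If $h$ converges on a dense subset of $M(G_1)$, then it fails generically on the fork.*

*Proof.* Let $f\otimes\pi\in M(G_0)$ and $\varepsilon>0$. Choose densities $Q_i\otimes\pi_i\to f\otimes\pi$ at which $h$ converges to $[G_1]$. Then $\pi_i\to\pi$ and $Q_i\to f$ in $L^1$. Passing to a subsequence, we may assume that $Q_i\to f$ almost everywhere.

Choose a finite set $F$ with $P_f(X\in F)>1-\varepsilon/4$, and put
$$\rho_i(z,y)=\min\Bigl(\{1\}\cup\Bigl\{\frac{Q_i(z,x,y)}{f(z,x,y)}:x\in F,\ f(z,x,y)>0\Bigr\}\Bigr).$$
The function $g_0=\mathbf 1_F(x)\,f(z,x,y)\,\rho_i(z,y)$ is split, and $g_0\le\min(f,Q_i)$.

Since $F$ is finite and each of its points has positive reference measure, $\rho_i\to1$ almost everywhere. By dominated convergence, $\int g_0>1-\varepsilon/4$ for large $i$.

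The remainder $Q_i-g_0$ is a countable sum of split functions, one supported on each value of $x$. Lemma 10 therefore gives a split $R$ with marginal $Q_i$ and $\|R-f\|<\varepsilon$. Apply Proposition 11. ∎

This completes the proof of Theorem 4.

The same argument shows that Theorem 8 depends on all variables being observed. Suppose that there is a further, unobserved variable $L$, discrete or continuous, and that states are topologized by their joint densities on $V\cup\{L\}$. Let $G_2$ be the fork with additional edges $L\to X$ and $L\to Y$. In $G_2$, the variables $X$ and $Y$ are not d-separated by $Z$, so a correct method must reject the fork.

**Theorem 15.** *If a method that observes only $V$ rejects the fork on a dense subset of $M(G_2)$, then it fails generically on the fork.*

*Proof.* Let $f\otimes\pi\in M(G_0)$. Regarded as constant in the value $\ell$ of $L$, this density belongs to $M(G_2)$. So the method rejects the fork at some arbitrarily close $R'(z,\ell,x,y)\otimes\pi'\in M(G_2)$.

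Let $t\mapsto\ell(t)$ carry Lebesgue measure to the reference measure of $L$, and put $R(z,t,x,y)=R'(z,\ell(t),x,y)$. Then $R$ is split, $\|R-f\|=\|R'-f\|$, and $(\int R\,dt)\otimes\pi'$ is the observed density. Proposition 11 applies. ∎

## 5 Conclusion and Discussion

For categorical data, learning typical networks and learning faithful networks go together. For continuous data they come apart. Faithful networks are typical [1], and the equivalence class of a typical network can be learned. But a method that learns all smooth faithful networks fails on typical forks, and a method that learns typical networks must give up some smooth faithful ones. Typicality of faithfulness therefore cannot, without regularity assumptions, justify the standard algorithms.

Our positive result is topological, and we do not offer $h^*$ as a practical algorithm. If $f\ge3/4$ everywhere, then $D_A(f)\le1/4$ for every $A$, and the method eventually reports no edges, whatever the graph. Theorem 12 shows that some sacrifice of well-behaved networks is required of every method that meets the almost everywhere standard. One may take this as a reason to impose regularity assumptions, or as a reason to look for a different notion of typicality.

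One natural question is left open. In Theorem 15, two states are close when their joint distributions, including the hidden variable, are close. If only observed distributions are compared, a hidden common cause can cut a hole between its children at small cost, and the proof no longer applies. We do not know whether the d-separations among the observed variables can be learned almost everywhere in that topology.
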